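# Pluri-fundamental nets on twistor spaces of algebraic dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda and Kreußler ask whether a twistor space over $n\mathbb{CP}^2$, $n>4$, can have algebraic dimension two. They show that the fundamental system $|F|$ of such a space is empty or consists of one divisor. We obtain a restriction in the empty case: for $n\ge6$, the first non-empty system $|kF|$ is at most a pencil. In particular, if $|F|$ is empty, the anticanonical map is never the algebraic reduction. This is a partial answer, and the existence problem itself is not settled here. The proof compares the Picard group of the twistor space with that of an elliptic surface carrying a free antiholomorphic involution.

**Contents.** 1. Introduction. 2. Real structures on twistor spaces and elliptic surfaces. 3. The first pluri-fundamental system. 4. Scope of the result.

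## 1. Introduction

Let $Z$ be the twistor space of a self-dual metric on the connected sum $n\mathbb{CP}^2$ [AHS78]. It is a compact complex threefold, fibered by the real twistor lines $L$, with a fixed-point-free antiholomorphic involution $\sigma$. Its anticanonical bundle has a natural square root $F$, and $|F|$ is called the *fundamental system*. Write $a(Z)$ for the algebraic dimension. Poon [Po88] proved that $a(Z)$ is the Iitaka dimension of $F$.

For $n=4$, Campana–Kreußler [CK99] constructed twistor spaces with $a(Z)=2$. For $n>4$ the values $0$, $1$ and $3$ all occur; see the introduction of [HK17]. Examples with $a(Z)=2$ and $\dim|F|=1$ were announced by Fujiki [Fk04], but they are excluded by part (ii) of the following theorem.

**Theorem 1.1** ([Kr99], [HK17]). *Let $Z$ be a twistor space over $n\mathbb{CP}^2$ with $n\ge5$.*

*(i) If $\dim|F|\ge2$, then $Z$ is Moishezon.*

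*(ii) If $\dim|F|=1$, then $a(Z)\ne2$.*

The existence problem is left open in [HK17] when $|F|$ is a single divisor or is empty. The arguments there work on a real member of $|F|$, which is a rational surface, so they do not apply in the empty case. Our main result concerns that case.

**Theorem 1.2.** *Let $Z$ be a twistor space over $n\mathbb{CP}^2$ with $a(Z)=2$, and let $k$ be the least positive integer with $|kF|\ne\varnothing$. If $n\ge6$, then $\dim|kF|\le1$.*

No assumption is made on the base locus or on the singularities of the members of $|kF|$. The case $k=2$ gives the following.

**Corollary 1.3.** *Let $n\ge6$, $a(Z)=2$ and $|F|=\varnothing$. Then $h^0(Z,-K_Z)\le2$. In particular, the anticanonical map is not an algebraic reduction of $Z$.*

For $k=1$, Theorem 1.2 follows from Theorem 1.1. We outline the proof for $k\ge2$.

Suppose that $\dim|kF|\ge2$. The minimality of $k$ forces the system to define an elliptic fibration over a plane or a quadric, and to map no divisor of $Z$ to a point. A general real member is birational to an elliptic surface with $\chi(\mathcal O)=1$, or to a K3 surface. On this surface $\sigma$ acts freely, which bounds the number of anti-invariant divisor classes. The $n$ anti-invariant classes of $Z$ must fit into this bound, apart from at most one.

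In the K3 case this gives only $n\le10$. However, the emptiness of $|F|$ produces eight disjoint rational curves over the base locus, and they account for four further classes. A congruence then removes the last value $n=6$.

The count of rational curves is a variant of Nikulin's argument for even sets [Ni75]. The use of the quotient by a free antiholomorphic involution goes back to Hitchin [Hi74]. The closest earlier work on anticanonical systems of this kind is Honda's study of anticanonical pencils [Ho15].

Section 2 collects the facts needed about real structures. Section 3 proves Theorem 1.2, and Section 4 describes what is not covered.

**Notation 1.4.** Line bundles are written additively. If $\sigma$ is an antiholomorphic involution, the *conjugate* of a divisor $D$ is $\overline D=\sigma(D)$. This defines an involution on divisor classes, and $[\overline D]=-\sigma^*[D]$ in cohomology. Invariant divisors and classes are called *real*. For a rational vector space $V$ with conjugation, $V^-$ is its $(-1)$-eigenspace. A *real structure* on a line bundle is an antiholomorphic involution of the bundle lifting $\sigma$.

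## 2. Real structures on twistor spaces and elliptic surfaces

### 2.1. The Picard group of a twistor space

**Proposition 2.1** ([Hi81], [ES93], [LP92]). *Let $Z$ be a twistor space over $n\mathbb{CP}^2$, $n\ge1$.*

*(i) $Z$ is simply connected, and $H^1(Z,\mathcal O)=H^2(Z,\mathcal O)=0$.*

*(ii) $F$ has a real structure, $K_Z=-2F$, $F\cdot L=2$ and $F^3=2(4-n)$.*

*(iii) The real classes in $\operatorname{Pic}(Z)$ are the integral multiples of $F$, and $\dim\operatorname{Pic}(Z)_{\mathbb Q}^-=n$.*

Let $k$ be as in Theorem 1.2. Part (iii) has the following consequence, which we use repeatedly:

$$\text{a nonzero effective divisor with real class lies in }|jF|\text{ for some }j\ge k.\tag{2.1}$$

### 2.2. Elliptic surfaces with a free involution

For the theory of elliptic surfaces we refer to [BHPV04, Chapter V]. We also use the following standard parity fact. On a smooth rational curve with a fixed-point-free antiholomorphic involution, every line bundle with a real structure has even degree.

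**Lemma 2.2.** *Let $T\to\mathbb P^1$ be an elliptic surface with $b_1(T)=0$, and put $\chi=\chi(\mathcal O_T)$. Let $\sigma$ be a fixed-point-free antiholomorphic involution preserving the fibration. Then $\sigma$ descends to a fixed-point-free involution of the relatively minimal model $T_0$, and*

$$\dim \mathrm{NS}(T_0)^-_{\mathbb Q}\le5\chi-1.$$

*Proof.* A $(-1)$-curve is not real, by the parity fact applied to its normal bundle. Two $(-1)$-curves in fibers of an elliptic fibration are disjoint. So these curves can be contracted in conjugate pairs, and the involution stays free.

The surface $T_0$ has Euler number $12\chi$ and signature $-8\chi$. Since $\sigma$ is free and preserves the orientation, $T_0/\sigma$ is a closed oriented four-manifold with $b_1=0$, Euler number $6\chi$ and signature $-4\chi$. Hence $b_-(T_0/\sigma)=5\chi-1$.

An anti-invariant divisor class is fixed by $\sigma^*$, so it comes from $T_0/\sigma$. It is also orthogonal to the fiber class, which is real and has square zero. By the Hodge index theorem, the anti-invariant classes form a negative definite space. The bound follows. ∎

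### 2.3. Even sets on a K3 surface

**Lemma 2.3.** *Let $T_0$ be an elliptic K3 surface with fiber class $\Phi$, and with a free antiholomorphic involution preserving the fibration. Let $\mathcal F$ be a line bundle with a real structure such that*

$$2\mathcal F\sim d\Phi+N,\qquad d\ge1.$$

*Here $N$ is a real effective divisor supported in fibers, whose support contains no entire fiber. Assume that $H^0(T_0,\mathcal F)=0$. Then the components of odd multiplicity in $N$ are pairwise disjoint, none of them is real, and there are at least eight of them.*

*Proof.* The components of $N$ are $(-2)$-curves, and their dual graph is a disjoint union of Dynkin diagrams. Let $B_1,\dots,B_j$ be the components of odd multiplicity, and put $A=\mathcal F-\lfloor N/2\rfloor$. Then $A$ has a real structure, and

$$2A\sim d\Phi+B_1+\dots+B_j.$$

Intersecting with $B_i$ shows that $B_i$ meets an even number of the other curves $B_l$. A forest in which every vertex has even valence has no edges. So the $B_i$ are disjoint, $A\cdot B_i=-1$, and $A^2=-j/2$. By the parity fact, no $B_i$ is real.

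We have $h^0(A)\le h^0(\mathcal F)=0$. Also $h^2(A)=h^0(-A)=0$, because $2A$ is effective and nonzero. Riemann–Roch gives $2-j/4=\chi(A)\le0$, so $j\ge8$. ∎

## 3. The first pluri-fundamental system

Throughout this section we assume that

$$a(Z)=2,\qquad k\ge2,\qquad\dim|kF|\ge2.$$

We shall prove that $n\le5$.

### 3.1. The associated fibration

Choose a $\sigma$-equivariant resolution $\mu:X\to Z$ of the indeterminacy of the map defined by $|kF|$. Let $f:X\to Y$ be the Stein factorization of the resulting morphism. Then $Y$ is normal and projective, and

$$\mu^*(kF)\sim f^*H+E.\tag{3.1}$$

Here $H$ is ample and base-point-free, $h^0(Y,H)=h^0(Z,kF)$, and $E$ is the fixed part. The involution acts on $X$ and $Y$, and it acts freely on $X$. A prime divisor of $X$ is called *exceptional* if $\mu$ contracts it.

**Lemma 3.1.** *(i) The components of $E$ are exceptional, so $\mu_*f^*H\sim kF$.*

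*(ii) $Y$ is a surface.*

*(iii) Every prime divisor of $X$ that $f$ maps to a point is exceptional.*

*Proof.* (i) The moving part of $|kF|$ has real class. By (2.1) this class is $kF$.

(ii) We have $1\le\dim Y\le a(Z)=2$. If $Y$ is a curve, it is rational because $b_1(X)=0$, and $\deg H\ge2$. A general fiber of $f$ then gives a member of $|jF|$ with $2j\le k$. This contradicts (2.1).

(iii) Suppose that the strict transform of a prime divisor $D\subset Z$ maps to a point $p$. The members of $|H|$ through $p$ give members of $|kF|$ containing $D$, and they form at least a pencil. If $D$ is real, (2.1) forces all these members to equal $D$, which is absurd.

So $D\ne\overline D$. By (2.1), every member through both $p$ and $\bar p$ equals $D+\overline D$. It follows that $h^0(kF)=3$ and $kF\sim D+\overline D$. The members through $p$ now show that $h^0(\overline D)\ge2$, and by conjugation $h^0(D)\ge2$.

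Choose independent sections $r_0,r_1$ of $\mathcal O(D)$ and $s_0,s_1$ of $\mathcal O(\overline D)$. The four products $r_is_l$ lie in the three-dimensional space $H^0(kF)$, so they satisfy a linear relation. They cannot satisfy two independent relations. Indeed, every two-dimensional subspace of $\mathbb C^2\otimes\mathbb C^2$ contains a nonzero decomposable tensor, and a product of nonzero sections is nonzero.

Thus the products span $H^0(kF)$, while $r_1/r_0$ and $s_1/s_0$ are algebraically dependent. The image of $Z$ is therefore a curve, contradicting (ii). ∎

Since $\dim Y=a(Z)$ and the fibers of $f$ are connected, $f$ is an algebraic reduction. Hence its general fiber is an elliptic curve, and no divisor of $X$ dominates $Y$ [Ue75, §12].

Fix a real curve $\Delta\subset Y$ and a finite real set $\Sigma\subset Y$ with the following properties.

- The set $\Sigma$ contains the singular points of $Y$ and of $\Delta$, and the points with two-dimensional fiber.
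- The map $f$ is smooth outside $f^{-1}(\Delta\cup\Sigma)$, and all exceptional divisors map into $\Delta\cup\Sigma$.
- The sheaf $R^1f_*\mathbb Q$ is locally constant on $\Delta\setminus\Sigma$.

Put $Y^\circ=Y\setminus\Sigma$ and $X^\circ=f^{-1}(Y^\circ)$.

By Lemma 3.1(iii), $X^\circ$ contains a dense Zariski open set isomorphic to the complement in $Z$ of an analytic set of codimension at least two. Therefore $X^\circ$ is simply connected. So is $Y^\circ$, because $f$ has connected fibers. A general real twistor line $L$ lies in this open set and satisfies $f^*H\cdot L=2k$.

### 3.2. A general real member

Let $C\in|H|$ be a real member, and put $T=f^{-1}(C)$ and $S=\mu(T)$. We choose $C$ as follows.

(a) The curve $C$ is smooth, avoids $\Sigma$, and meets $\Delta$ transversally at general points. The surface $T$ is smooth and connected, and $T\to S\in|kF|$ is bimeromorphic.

(b) For every line bundle $\mathcal L$ on $X$, the sheaf $f_*\mathcal L$ is locally free along $C$, and
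$$(f_*\mathcal L)|_C\simeq f_*(\mathcal L|_T).$$

For a fixed $\mathcal L$, condition (b) holds once $C$ avoids finitely many points and contains no associated subvariety of $R^1f_*\mathcal L$. The group $\operatorname{Pic}(X)$ is countable. So (a) and (b) exclude only a countable union of proper algebraic subsets of $|H|$, and the admissible $C$ are dense among the real members.

Let $\beta:T\to T_0$ be the relatively minimal model over $C$. Put $\chi=\chi(\mathcal O_T)\ge0$, and let $g$ be the genus of $C$.

**Proposition 3.2.** *The curve $C$ is rational. The pair $(Y,H)$ is either $(\mathbb P^2,\mathcal O(1))$, or a smooth quadric in $\mathbb P^3$ whose rulings are exchanged by $\sigma$. Moreover, $b_1(T)=0$, and one of the following holds.*

*(A) $\chi=1$.*

*(B) $\chi=2$ and $k=2$. The surface $S$ has at most rational double points, and $T_0$ is its minimal resolution, which is a K3 surface.*

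*Proof.* **Step 1. The case $p_g(T)>0$.** Adjunction gives $\omega_S=(k-2)F|_S$. Since $H^0(K_Z)=H^1(K_Z)=0$, we obtain
$$p_g(T)\le h^0(S,\omega_S)=h^0(Z,(k-2)F).$$

Suppose that $p_g(T)>0$. Then $k=2$ by minimality. The trace map $\mu_*\omega_T\to\omega_S=\mathcal O_S$ is surjective, since its image contains a nonzero constant. Thus the Gorenstein surface $S$ is normal and has only rational double points.

Also $H^1(\mathcal O_S)=0$, because $H^1(\mathcal O_Z)=H^2(K_Z)=0$. So the minimal resolution of $S$ is a K3 surface. The canonical divisor of $T$ is supported in fibers, so this resolution is $T_0$. We get $g=0$ and case (B).

From now on, assume that $p_g(T)=0$ in Steps 2 and 3.

**Step 2. Monodromy when $\chi=0$.** If $\chi=0$, every fiber of $T_0$ is smooth or a multiple of a smooth curve. So $R^1f_*\mathbb Q$ restricts to a local system of rank two on $C$. The curve $C$ meets every component of $\Delta$ transversally. Hence the sheaf is a local system on all of $Y^\circ$. It is constant, since $Y^\circ$ is simply connected.

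**Step 3. The genus of $C$.** If $\chi\ge1$, then
$$0=p_g(T)=\chi-1+q(T)\ge\chi-1+g.$$
So $g=q(T)=0$ and $\chi=1$, which is case (A).

If $\chi=0$, Step 2 and the Leray sequence of $T\to C$ give $b_1(T)\ge2g+1$. Hence $q(T)\ge g+1$. Since $q(T)=p_g(T)+1=1$, again $g=0$.

**Step 4. The surface $Y$.** In all cases $C\simeq\mathbb P^1$. Since $H^1(\mathcal O_Y)$ injects into $H^1(\mathcal O_X)=0$, we have $h^0(H)=H^2+2$. By the classification of polarized varieties of $\Delta$-genus zero [Fj90, §5], $H$ embeds $Y$ as a surface of minimal degree. Thus $Y$ is a plane, the Veronese surface, a rational normal scroll, or a cone over a rational normal curve of degree at least two.

On the Veronese surface, the conics form a moving system with real class $H/2$. On a scroll or cone other than the smooth quadric, the ruling by lines is unique, hence invariant, and a hyperplane section contains two of its members. On a smooth quadric with invariant rulings, $H$ is the sum of two moving real classes.

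Each of these cases gives a member of $|jF|$ with $0<j<k$, contradicting (2.1). Only the two stated surfaces remain.

**Step 5. Exclusion of $\chi=0$.** Suppose that $\chi=0$. Since $H^1(X^\circ,\mathbb Q)=0$, Step 2 and the Leray sequence give an exact sequence
$$0\longrightarrow\mathbb Q^2\longrightarrow H^2(Y^\circ,\mathbb Q)\xrightarrow{\,f^*\,}H^2(X^\circ,\mathbb Q).$$
By Step 4, the middle space has dimension at most two. So $f^*=0$, contradicting $f^*H\cdot L=2k$. ∎

Put $\rho=\dim\operatorname{Pic}(Y)^-_{\mathbb Q}$. Thus $\rho=0$ for the plane and $\rho=1$ for the quadric. In both cases the real classes on $Y$ are the integral multiples of $H$. For the quadric, the real locus is a two-sphere. We then choose $C$ **without real points**, which is possible because this is a nonempty open condition on real members.

### 3.3. The rank inequality

Let $\mathcal M=(f_*\omega_X)^{**}$, a line bundle on $Y$ with real class. Away from finitely many fibers there is an evaluation map $f^*\mathcal M\to\omega_X$. Let $R$ be the closure of its zero divisor. It is real and effective, and Lemma 3.1(iii) gives

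$$-2F\sim\mu_*f^*\mathcal M+\mu_*R.\tag{3.2}$$

By (b) and adjunction, $(\mathcal M+H)|_C=f_*\omega_T$. Kodaira's canonical bundle formula therefore yields

$$\mathcal M\cdot H=\chi-2-H^2.\tag{3.3}$$

The same formula shows that $R|_T$ contains every curve contracted by $\beta$.

Call a fiber component of $T_0$ *exceptional* if its strict transform lies in an exceptional divisor of $X$. Let $W\subset\mathrm{NS}(T_0)_{\mathbb Q}$ be spanned by these components and the fiber class $\Phi$, and put $w=\dim W^-$. Let $e$ be the number of pairs $\{D,\overline D\}$ of distinct conjugate prime components of $\mu_*R$.

**Proposition 3.3.** *We have*

$$n\le5\chi-1-w+\rho+e.\tag{3.4}$$

*Proof.* Consider the map
$$r:\operatorname{Pic}(Z)_{\mathbb Q}\longrightarrow\mathrm{NS}(T_0)_{\mathbb Q}/W,\qquad\xi\longmapsto\beta_*(\mu^*\xi|_T).$$
It commutes with conjugation. By Lemma 2.2, the anti-invariant part of its target has dimension at most $5\chi-1-w$.

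Let $U$ be the subspace spanned by $\mu_*f^*\operatorname{Pic}(Y)$ and the components of $\mu_*R$. Then $\dim U^-\le\rho+e$. By Proposition 2.1(iii), it suffices to show that $\ker r\subset U$.

Suppose that $r(\xi)=0$. Then $\mu^*\xi|_T$ is numerically equivalent to a rational divisor supported in fibers. Since $q(T)=0$, some positive multiple $m\mu^*\xi|_T$ is linearly equivalent to an integral divisor supported in fibers. By (b), the sheaf $f_*(m\mu^*\xi)$ is nonzero. Hence $m\mu^*\xi+lf^*H$ has a nonzero section for large $l$.

No component of the divisor of this section dominates $Y$. Over a curve not contained in $\Delta$ there is just one prime divisor, and it has multiplicity one in the pullback of that curve. We can therefore write
$$\mu^*\xi\sim_{\mathbb Q}f^*A+V,$$
where $A$ is a rational divisor on $Y$ and $V$ is supported in $f^{-1}(\Delta\cup\Sigma)$.

The class of $\beta_*(V|_T)$ lies in $W$. By Zariski's lemma, this divisor is a rational combination of entire fibers and exceptional components. For each component $\Gamma$ of $\Delta$, choose a point of $C\cap\Gamma$. Let $c_\Gamma$ be the coefficient of the fiber over that point in this combination.

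Let $D$ be a non-exceptional prime divisor over $\Gamma$ that is not a component of $R$. Then $D\cap T$ has a component in the chosen fiber, and this component is neither exceptional nor contracted by $\beta$. Its coefficients in $V|_T$ and $f^*\Gamma|_T$ are the coefficients of $D$ in $V$ and $f^*\Gamma$. Hence $D$ has coefficient zero in $V-\sum c_\Gamma f^*\Gamma$.

By Lemma 3.1(iii), this last divisor is supported on exceptional divisors and components of $R$. Applying $\mu_*$ gives $\xi\in U$. ∎

### 3.4. Proof of the main theorem

*Proof of Theorem 1.2.* For $k=1$, apply Theorem 1.1. Otherwise assume that $\dim|kF|\ge2$, and consider the two cases of Proposition 3.2. We show that $n\le5$ in each.

**Case (A).** On the quadric, $\mathcal M\cdot H$ is even, whereas (3.3) would give $-3$. So $Y=\mathbb P^2$, $\rho=0$ and $\mathcal M=-2H$. By (3.2),
$$\mu_*R\sim(2k-2)F.$$
By (2.1), each conjugate pair of components contributes at least $kF$. Hence $e\le1$, and (3.4) gives $n\le5$.

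**Case (B).** Now (3.3) gives $\mathcal M=-H$. By (3.2), $\mu_*R=0$, and so $e=0$.

The class $f_*L$ is a positive multiple of $H$. Thus $L$ meets $f^*\Gamma$ for every curve $\Gamma\subset Y$, and there is a non-exceptional divisor over $\Gamma$. This divisor is not a component of $R$. It follows that every fiber of $T_0$ has a non-exceptional component.

The exceptional components therefore span a negative definite space. In particular, they are linearly independent, and $w$ is the number of conjugate pairs of distinct curves among them.

Let $\mathcal F$ be the pullback of $F$ to the minimal resolution $T_0$ of $S$. Restricting (3.1) to $T$ and pushing forward gives

$$2\mathcal F\sim H^2\,\Phi+N,\qquad N=\beta_*(E|_T).\tag{3.5}$$

The divisor $N$ is real and effective, and it is supported on exceptional components.

We claim that $H^0(T_0,\mathcal F)=0$. Suppose not. The bundle $\mu^*F$ has degree zero on a general fiber of $f$. So, by (b), $\mathcal G=(f_*\mu^*F)^{**}$ is a line bundle whose restriction to $C$ has a nonzero section. Its class is real, so $\mathcal G=cH$ with $c\ge0$.

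A nonzero section of $\mathcal G$ gives a section of $\mu^*F$ away from finitely many fibers. By Lemma 3.1(iii) and Hartogs' theorem, it extends to a nonzero section of $F$ on $Z$. This contradicts $k=2$ and proves the claim.

Lemma 2.3 now gives $w\ge4$. By (3.4),
$$n\le9-w+\rho\le5+\rho.$$

It remains to exclude $n=6$. In that case $Y$ is the quadric and $w=4$. Since $C$ has no real points, no fiber component is real. So there are exactly eight exceptional components. By Lemma 2.3, they are pairwise disjoint and all have odd multiplicity in $N$. Thus
$$N=\sum_{i=1}^4m_i(B_i+\overline B_i),\qquad m_i\text{ odd},\qquad N^2=-4\sum_{i=1}^4m_i^2.$$

On the other hand, (3.5) and Proposition 2.1(ii) give
$$N^2=4\mathcal F^2=8F^3=16(4-n)=-32.$$
Hence $\sum m_i^2=8$. This is impossible, because a sum of four odd squares is congruent to $4$ modulo $8$. ∎

*Proof of Corollary 1.3.* Either $|2F|$ is empty, or $k=2$ and Theorem 1.2 applies. ∎

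## 4. Scope of the result

### 4.1. Small values of $n$

Some lower bound on $n$ is necessary. There are twistor spaces over $4\mathbb{CP}^2$ whose fundamental system is a net defining an elliptic fibration over the plane; see [CK99] and [HK17, §3].

For $n=5$, the inequality (3.4) gives no contradiction. For example, equality holds in case (B) when $Y=\mathbb P^2$ and $w=4$. We make no assertion about existence for $n=5$.

### 4.2. Pencils and single divisors

The hypothesis $\dim|kF|\ge2$ enters through Lemma 3.1 and Proposition 3.2. Together they identify the base of the algebraic reduction and give $\rho\le1$.

If $|kF|$ is a pencil, its reducible members can carry further anti-invariant classes, and our argument does not bound their number. Any treatment of anticanonical pencils must also use the hypothesis $a(Z)=2$ in an essential way. Indeed, Honda [Ho15] constructed twistor spaces with an anticanonical pencil and $a(Z)=1$ for every $n\ge5$.

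For $n\ge6$, Theorems 1.1 and 1.2 leave two possibilities for a twistor space of algebraic dimension two. Either its first non-empty system $|kF|$ is a single divisor, or $k\ge2$ and that system is a pencil. Neither possibility is decided here.
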